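\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage{braket}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The exact range of the Aharonov Casher phase of entangled spins traversing a quantum ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximally entangled spin pair in a Rashba square ring is known to carry a purely geometric Aharonov Casher phase of $0$ or $\pi$. We show that this is the end point of a general law. If the entanglement of any number of spins, pure or mixed, is measured by a polynomial invariant of degree $k$, their interference amplitude is confined by a $k$-fold hypotrochoid fixed by the entanglement strength alone. The evolution need not be cyclic. For a pair of concurrence $C$, the phase $\Phi$ and the visibility $v$ obey $Cv|\sin\Phi|\le\sqrt{(1-C^2)(1-v^2)}$. The law is optimal for the concurrence, the three-tangle and the $G$-concurrence. In the first two cases a rhombic Rashba ring reaches every allowed amplitude with no dynamic phase. We also find all mirror-symmetric Rashba rings and all two-spin inputs for which the dynamic phase vanishes throughout, and determine when the remaining geometric phase is discrete.
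\end{abstract}
\maketitle

\section{Introduction}
Spin-orbit rings give electrical access to the Aharonov Casher (AC) phase \cite{AC}. The phase has been observed in semiconductor rings \cite{Konig}, and its geometric part has been steered with an in-plane magnetic field \cite{Nagasawa}. The shape of the ring offers further control. Corners act as spin scatterers \cite{Bercioux}, and the dynamic phase of a single spin vanishes in regular polygons whose sides are commensurate with the precession length \cite{RF}. Huang, Tan and Chang \cite{HTC} brought entanglement into this setting. For two families of pure spin pairs in a quantum square ring (QSR), they found that maximal entanglement removes the dynamic phase and leaves a geometric phase of $0$ or $\pi$. Their other ways of removing the dynamic phase also left a discrete phase.

Discrete phases of entangled states have a longer history in quantum information. The two-qubit case was treated by Sj\"oqvist \cite{Sjoqvist} and by Milman and Mosseri \cite{MM}. Oxman and Khoury \cite{OK} found multiples of $2\pi/d$ for two $d$-level systems. Johansson \emph{et al.} \cite{Johansson} observed that a nonzero polynomial invariant of degree $k$ restricts the phase of any number of qubits to multiples of $2\pi/k$. These last two rules concern pure states and exactly cyclic evolutions, that is, unit visibility. They do not distinguish a small invariant from a large one. For noncyclic evolutions, Khoury and Oxman \cite{KO} evaluated the overlap under diagonal local operations, and curves of the kind used below arise there as particular trajectories. For a maximally entangled pure pair, the overlap is the normalized trace of an SU($d$) matrix, which is known to fill a hypocycloid \cite{Kaiser}.

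In this article, we determine which phases are possible at any entanglement strength and any visibility. Result 1 confines the amplitude for every polynomial invariant, every pure or mixed state and every local evolution. The quantization rules above are its limiting cases. Result 2 shows that the confinement is optimal for three standard entanglement measures, even among evolutions with no dynamic phase. Result 3 replaces the sufficient conditions of Ref.~\cite{HTC} by necessary and sufficient ones, for all two-spin inputs and all mirror-symmetric ring shapes. To our knowledge these results are new.

Let $\rho$ be the spin state at the emitter and $\mathcal U(\ell)$ its evolution operator after a distance $\ell$, measured in units of the spin precession angle. The amplitude, the dynamic phase and the geometric phase are
\begin{align}
Z&=\Tr(\rho\,\mathcal U)=v\,e^{i\Phi},\nonumber\\
D&=-i\int_0^\ell d\ell'\,\Tr(\rho\,\mathcal U^\dagger\dot{\mathcal U}),\qquad \gamma=\Phi-D .\label{defs}
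\end{align}
Here $\Phi$ is the total AC phase, defined when $Z\ne0$, and $v$ is the visibility of interference with an unrotated reference \cite{mixed}. For a pure state $\gamma$ is the kinematic geometric phase \cite{MS}. For a mixed state it is that of a purification with an idle ancilla, as in Ref.~\cite{KO}. We keep the model of Ref.~\cite{HTC}: the particles are ballistic and noninteracting, they are not reflected at corners, and spin-independent phases are omitted. Thus $\mathcal U$ is a tensor product of one-particle unitaries of unit determinant. We call such an evolution \emph{local}.

In a Rashba ring, a spin on path 1 with unit tangent $\bm t(\ell)$ evolves by
\begin{align}
i\dot U=\tfrac12(\bm n\cdot\bm\sigma)\,U,\qquad \bm n=\hat{\bm z}\times\bm t .\label{rashba}
\end{align}
Suppose path 2 is the mirror image of path 1 in the line joining emitter and collector, and let $\bm m$ be the in-plane unit normal to that line. The field on path 2 is $M\bm n$, where $M=2\bm m\bm m^T-1$ is the rotation by $\pi$ about $\bm m$. A spin on path 2 therefore evolves by
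\begin{align}
V=(\bm m\cdot\bm\sigma)\,U\,(\bm m\cdot\bm\sigma).\label{mirror}
\end{align}
The QSR of side $\eta$ has $\bm m=(-1,1,0)/\sqrt2$. At a distance $\delta$ past its corner, $U=e^{i\delta\sigma_x/2}e^{-i\eta\sigma_y/2}$.

\section{General entangled states}
Let $F(\psi)$ be a homogeneous polynomial of degree $k\ge2$ in the components of $\ket\psi$, without complex conjugates, that is invariant under local evolutions. Normalize it so that $|F|\le1$ on unit vectors. The entanglement strength \cite{VDD} is
\begin{align}
G(\psi)=|F(\psi)|^{2/k},\qquad G(\rho)=\min\sum_jp_jG(\psi_j),\label{G}
\end{align}
where the minimum is over all decompositions $\rho=\sum_jp_j\ket{\psi_j}\bra{\psi_j}$. Three standard examples are the following.

(a) For an even number $N$ of spins $\frac12$, take $F=\psi^T\sigma_y^{\otimes N}\psi$, with $k=2$ \cite{WC}. For a pair, $G$ is the concurrence $C$ \cite{Wootters}.

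(b) For three spins $\frac12$, take four times the Cayley hyperdeterminant, with $k=4$. Then $G(\psi)^2$ is the three-tangle \cite{CKW}.

(c) For two $d$-level particles, take $F=d^{d/2}\det(\psi_{ij})$, with $k=d$. Then $G$ is the $G$-concurrence \cite{Gour}.

We label the strength by a number $q\in[0,1/k]$ through
\begin{align}
g_k(q)=k\left[q\left(\frac{1-q}{k-1}\right)^{k-1}\right]^{1/k},\label{g}
\end{align}
which increases strictly from $0$ to $1$. To each $q$ we attach the hypotrochoid
\begin{align}
z_q(\theta)=(1-q)e^{i\theta}+q\,e^{-i(k-1)\theta},\qquad 0\le\theta\le2\pi .\label{curve}
\end{align}
Let $\Omega_k(q)$ consist of this curve and all points about which its winding number is nonzero. At $q=0$ it is the unit disc. At $q=1/k$ it is bounded by the hypocycloid with $k$ cusps. Every curve (\ref{curve}) passes through all $k$th roots of unity, since $z_q(\theta)=e^{i\theta}$ when $e^{ik\theta}=1$.

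\medskip
\noindent\textbf{Result 1.} \emph{If $G(\rho)\ge g_k(q)$, then $Z\in\Omega_k(q)$ for every local evolution.}
\medskip

We first consider a pure state $\psi$ and write $\psi'=\mathcal U\psi$, so that $F(\psi')=F(\psi)$. The main step is to show that, for $0\le r<1/k$ and $e^{ik\theta}\ne1$,
\begin{align}
\braket{\psi|\psi'}=z_r(\theta)\quad\Longrightarrow\quad G(\psi)\le g_k(r).\label{key}
\end{align}
If $r=0$, then $\psi'=e^{i\theta}\psi$. This gives $F(\psi)=e^{ik\theta}F(\psi)$ and hence $F(\psi)=0$, which is the argument of Ref.~\cite{Johansson}.

Now let $r>0$. There are orthonormal vectors $e_0,e_1$ such that
\begin{align}
\psi&=\sqrt{1-r}\;e_0+\sqrt r\;e_1,\nonumber\\
\psi'&=\sqrt{1-r}\,e^{i\theta}e_0+\sqrt r\,e^{-i(k-1)\theta}e_1 .\label{gram}
\end{align}
Indeed, the two coefficient vectors on the right are linearly independent in $\mathbb C^2$, because $e^{ik\theta}\neq1$. They have the same inner products as $\psi$ and $\psi'$, so the linear map sending them to $\psi$ and $\psi'$ is an isometry. Define a polynomial in one complex variable by
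\begin{align}
f(\zeta)=F\left(\sqrt{\frac{k-1}{k}}\;e_0+\frac{\zeta}{\sqrt k}\;e_1\right).
\end{align}
On the circle $|\zeta|=1$ the argument of $F$ is a unit vector, so $|f|\le1$ there. Put
\begin{align}
\mu=\sqrt{\frac{k(1-r)}{k-1}},\qquad \zeta_1=\sqrt{\frac{(k-1)r}{1-r}},
\end{align}
and $\zeta_2=e^{-ik\theta}\zeta_1$. Since $0<r<1/k$, the points $\zeta_1$ and $\zeta_2$ are distinct and lie in the open unit disc. Homogeneity and Eq.~(\ref{gram}) give
\begin{align}
F(\psi)=\mu^kf(\zeta_1),\qquad F(\psi')=\mu^ke^{ik\theta}f(\zeta_2).
\end{align}
The invariance of $F$ therefore reads
\begin{align}
\frac{f(\zeta_1)}{\zeta_1}=\frac{f(\zeta_2)}{\zeta_2}=\kappa,\qquad \kappa=\frac{F(\psi)}{\mu^k\zeta_1}.
\end{align}
So $\kappa\zeta-f(\zeta)$ has at least two zeros in the open disc. If $|\kappa|>1$, then $|f(\zeta)|<|\kappa\zeta|$ on the circle, and Rouch\'e's theorem allows exactly one zero. Hence $|\kappa|\le1$, that is,
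\begin{align}
|F(\psi)|^2\le\mu^{2k}\zeta_1^2=k^k\,r\left(\frac{1-r}{k-1}\right)^{k-1}=g_k(r)^k .
\end{align}
This proves Eq.~(\ref{key}).

Suppose now that $Z=\braket{\psi|\psi'}$ lies outside $\Omega_k(q)$. Since $|Z|\le1$, we have $q>0$. We claim that $Z=z_r(\theta)$ for some $r<q$. If $|Z|=1$, take $r=0$. Otherwise the curve $z_0$ winds once about $Z$ and the curve $z_q$ does not wind about it, so an intermediate curve passes through $Z$. Moreover $e^{ik\theta}\ne1$, because the $k$th roots of unity belong to $\Omega_k(q)$. Equation (\ref{key}) gives $G(\psi)\le g_k(r)<g_k(q)$. This proves Result 1 for pure states.

Mixed states cannot be treated by averaging, because $\Omega_k(q)$ is in general not convex. We use instead an equalized decomposition, in the spirit of Ref.~\cite{Wootters}. Every traceless complex matrix has zero diagonal in some orthonormal basis \cite{Fillmore}. Let $\{\ket j\}$ be such a basis for the traceless operator $\rho^{1/2}(\mathcal U-Z)\rho^{1/2}$. The nonzero vectors $\sqrt{p_j}\ket{\psi_j}=\rho^{1/2}\ket j$ decompose $\rho$, and
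\begin{align}
\braket{\psi_j|\mathcal U|\psi_j}=Z\qquad\text{for every }j .
\end{align}
By Eq.~(\ref{G}), at least one of them has $G(\psi_j)\ge g_k(q)$. The pure-state case then gives $Z\in\Omega_k(q)$, which completes the proof. The same step works if the minimum in Eq.~(\ref{G}) is taken for $G^2$, as is customary for the three-tangle.

We now read off the consequences for the phase. Along the curve (\ref{curve}),
\begin{align}
|z_q|^2&=1-4q(1-q)\sin^2(k\theta/2),\nonumber\\
\mathrm{Im}(\bar z_q\,\partial_\theta z_q)&=1-kq+(k-2)q(1-q)(1-\cos k\theta).
\end{align}
The second expression is nonnegative. As $\theta$ runs from $0$ to $\pi/k$, the modulus thus falls from $1$ to $1-2q$ while the argument rises from $0$ to $\pi/k$. The rest of the curve follows by reflection and $k$-fold rotation. The only exception is $k=2$, $q=\frac12$, where the curve collapses to the segment $[-1,1]$.

Result 1 therefore places no restriction on the phase when $v\le1-2q$. Above this threshold, $\Phi$ must lie within
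\begin{align}
\Delta=\theta_v-\arg\left(1-q+q\,e^{ik\theta_v}\right)\label{window}
\end{align}
of a multiple of $2\pi/k$, where
\begin{align}
\theta_v=\frac2k\arcsin\sqrt{\frac{1-v^2}{4q(1-q)}} .
\end{align}
At $v=1$ the window closes and the cyclic rules of Refs.~\cite{MM,OK,Johansson} are recovered. Near that limit,
\begin{align}
\Delta=(1-kq)\theta_v+\frac{k^3}{6}q(1-q)(1-2q)\theta_v^3+O(\theta_v^5).
\end{align}
The window opens as $(1-v)^{1/2}$ at partial entanglement. At maximal entanglement it opens only as $(1-v)^{3/2}$ for $k\ge3$, and it stays closed for $k=2$.

For a spin pair, $1-2q=\sqrt{1-C^2}$, and the curve is the ellipse $\cos\theta+i\sqrt{1-C^2}\sin\theta$. Result 1 becomes
\begin{align}
C\,v\,|\sin\Phi|\le\sqrt{(1-C^2)(1-v^2)} .\label{ellipse}
\end{align}
The discrete phase of Ref.~\cite{HTC} at maximal entanglement is the case $C=1$. An imperfect source still gives a nearly discrete phase. For $C=v=0.9$, for instance, $\Phi$ is within $14^\circ$ of $0$ or $\pi$, whatever the ring shape and the mixture of Rashba and Dresselhaus couplings.

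We next show that nothing stronger holds, even when the phase is required to be purely geometric.

\medskip
\noindent\textbf{Result 2.} \emph{In cases (a), (b) and (c), every point of $\Omega_k(q)$ is reached by a pure state with $G=g_k(q)$ under a local evolution with $D=0$ throughout. In cases (a) and (b), the evolution is propagation along a rhombic Rashba ring of side $\pi$, and the curve (\ref{curve}) is reached at the collector.}
\medskip

Let path 1 consist of two sides of length $\pi$, the first along $\hat{\bm x}$, with a turn by $\beta$ between them. The two fields satisfy $\bm n_1\cdot\bm n_2=\cos\beta$ and $\bm n_1\times\bm n_2=\hat{\bm z}\sin\beta$. At the collector,
\begin{align}
U=(-i\bm n_2\cdot\bm\sigma)(-i\bm n_1\cdot\bm\sigma)=e^{i\vartheta\sigma_z},\qquad\vartheta=\pi-\beta .\label{slice}
\end{align}
This is the familiar orange-slice circuit \cite{Suter}, produced here by the shape of the wire. A spin sent along path 2 is prepared with an extra factor $\bm m\cdot\bm\sigma$. This leaves $G$ unchanged, and by Eq.~(\ref{mirror}) the spin then contributes to $Z$ and $D$ as if it were on path 1. Spins sharing a path are taken to be in separate wave packets. Apart from these factors, the inputs are
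\begin{align}
\ket{\chi_a}&=\sqrt{1-q}\ket{0\cdots0}+\sqrt q\ket{1\cdots1},\nonumber\\
\ket{\chi_b}&=\sqrt{\tfrac{1-q}{3}}\,\big(\ket{100}+\ket{010}+\ket{001}\big)+\sqrt q\ket{111},\nonumber\\
\ket{\chi_c}&=\sqrt{\tfrac{1-q}{d-1}}\sum_{j=1}^{d-1}\ket{jj}+\sqrt q\ket{dd}.
\end{align}
Each has $G=g_k(q)$. For $\chi_b$ this follows because the only nonzero term of $F$ is $16\,\psi_{100}\psi_{010}\psi_{001}\psi_{111}$.

In cases (a) and (b), every one-spin polarization starts parallel to $\hat{\bm z}$, and the first side merely reverses it. So $\braket{\bm n\cdot\bm\sigma}=0$ at the start of each side. This expectation value is conserved along the side, and hence $D=0$ throughout. At the collector, Eq.~(\ref{slice}) gives $Z=z_q(N\vartheta)$ in case (a) and $Z=z_q(\vartheta)$ in case (b).

In case (c), apply the two rotations of Eq.~(\ref{slice}) to the levels $(j,d)$ of the first particle, for $j=1,\dots,d-1$ in turn. Each rotation exchanges two levels up to phases, so the reduced state is diagonal at the start of each. The generators have zero diagonal, and again $D=0$ throughout. The final operator is $\mathrm{diag}(e^{i\vartheta},\dots,e^{i\vartheta},e^{-i(d-1)\vartheta})$, which gives $Z=z_q(\vartheta)$. For $d>2$ this sequence needs level-selective couplings beyond the linear Rashba term.

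It remains to reach the interior. At fixed $\ell$, the amplitude traces a closed loop as $\beta$ runs over $[-\pi,\pi]$, and the loop depends continuously on $\ell$. At $\ell=0$ it is the single point $1$. At the end of the evolution it is the curve (\ref{curve}), traversed once or $N$ times. Its winding number about each interior point has changed, so it has crossed every such point. This proves Result 2. The flattened rhombi $\beta=0,\pm\pi$ give real $U$ and real $Z$, so every nonreal amplitude is reached in a proper rhombus.

\section{Bipartite entangled states}
We now take one spin $\frac12$ on each path of a mirror-symmetric Rashba ring, and ask exactly when the dynamic phase is absent. Path 1 may be any curve other than a straight segment. Its tangent is continuous except at finitely many corners $\ell_1<\ell_2<\cdots$, where it turns by angles $0<|\beta_j|<\pi$.

The input $\rho$ is arbitrary. Let $\bm a$ and $\bm b$ be its two polarizations, and let $T_{ij}=\Tr(\rho\,\sigma_i\otimes\sigma_j)$. Write $U=u_0-i\bm u\cdot\bm\sigma$ with $u_0$ and $\bm u$ real. Then $V=u_0-i(M\bm u)\cdot\bm\sigma$, and
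\begin{align}
Z&=u_0^2-\bm u^TTM\bm u-i\,u_0\,\bm u\cdot\bm w,\label{Zpair}\\
\bm w&=\bm a+M\bm b .\label{w}
\end{align}
Along the ring, $\dot{\bm a}=\bm n\times\bm a$ and $\dot{\bm b}=(M\bm n)\times\bm b$. Let $\bm w(\ell)$ denote the combination (\ref{w}) of the evolved polarizations, with $\bm w=\bm w(0)$. It precesses like a single spin and fixes the dynamic phase of the pair:
\begin{align}
\dot{\bm w}(\ell)=\bm n\times\bm w(\ell),\qquad \dot D=-\tfrac12\,\bm n\cdot\bm w(\ell).\label{Dpair}
\end{align}

\medskip
\noindent\textbf{Result 3.} \emph{(i) If $\bm w=0$, then $D=0$ and $Z$ is real throughout, for every ring shape.}

\emph{(ii) If $\bm w\ne0$, then $D=0$ throughout if and only if the path is polygonal, consecutive corners are a multiple of $\pi$ apart, and $\bm w(\ell_1)$ is parallel to $\hat{\bm z}$.}

\emph{(iii) Under the conditions of (ii), $\gamma\in\{0,\pi\}$ wherever it is defined if and only if $\ell_1$ is a multiple of $\pi$ and every corner at an odd multiple of $\pi$ is a right angle.}
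\medskip

Part (i) is immediate from Eqs.~(\ref{Zpair}) and (\ref{Dpair}). For part (ii), suppose $\bm n\cdot\bm w(\ell)=0$ throughout. The in-plane part $\bm w_\parallel$ of $\bm w(\ell)$ is then parallel to $\bm t$, and Eq.~(\ref{Dpair}) gives
\begin{align}
\dot{\bm w}_\parallel=w_z\,\bm t .
\end{align}
On any corner-free interval where $\bm w_\parallel\ne0$, this vector is parallel to its own derivative. Its direction is therefore constant, and so is $\bm t$. The zeros of $\bm w_\parallel$ are isolated, since $|\dot{\bm w}_\parallel|=|\bm w|\ne0$ at each of them. By continuity $\bm t$ is constant between corners, so the path is polygonal.

At a corner, $\bm w(\ell)$ is perpendicular to two independent in-plane fields, and so it is parallel to $\hat{\bm z}$. Along a side it turns at unit rate on a great circle, so it is parallel to $\hat{\bm z}$ again exactly after multiples of $\pi$. The conditions in (ii) are thus necessary. Conversely, they make $\bm w(\ell)$ parallel to $\hat{\bm z}$ at every corner. Each side has a corner at one end, and $\bm n\cdot\bm w(\ell)$ is conserved along it, so $\dot D=0$.

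For part (iii), let $\ket{\hat{\bm w}}$ be the spinor polarized along $\bm w$. Equation (\ref{Zpair}) gives
\begin{align}
\mathrm{Im}\,Z=\tfrac12|\bm w|\,\mathrm{Im}\,A^2,\qquad A=\braket{\hat{\bm w}|U|\hat{\bm w}} .
\end{align}
Reversing $\bm w$ conjugates $A$, so its sign may be chosen freely. Take $\ket{\hat{\bm w}}=U(\ell_1)^\dagger\ket0$. At a distance $\delta$ past the first corner,
\begin{align}
A&=\braket{0|e^{-i\ell_1\bm n_1\cdot\bm\sigma/2}\,e^{-i\delta\,\bm n_2\cdot\bm\sigma/2}|0}\nonumber\\
&=\cos\frac{\ell_1}2\cos\frac\delta2-e^{i\beta_1}\sin\frac{\ell_1}2\sin\frac\delta2 .\label{A}
\end{align}
Hence $\mathrm{Im}\,A^2=-\frac12\delta\sin\ell_1\sin\beta_1+O(\delta^2)$, and a discrete phase requires $\sin\ell_1=0$.

In that case all corners lie at multiples of $\pi$, and we may take $\ket{\hat{\bm w}}=\ket0$. On a side with direction angle $\alpha$, the solution of Eq.~(\ref{rashba}) is
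\begin{align}
U(\ell)\ket0=e^{i\xi}\left(\cos\frac\ell2\ket0+e^{i\alpha}\sin\frac\ell2\ket1\right),
\end{align}
with $\xi$ constant and equal to $0$ on the first side. Continuity leaves $\xi$ unchanged at a corner at an even multiple of $\pi$. It changes $\xi$ by $-\beta_j$ at a corner at an odd multiple. So $A^2=e^{2i\xi}\cos^2(\ell/2)$ is real throughout exactly when all corners of the second kind have $\beta_j=\pm\pi/2$. This proves Result 3.

Result 3 accounts for each way of eliminating the dynamic phase found in Ref.~\cite{HTC}. The family $\sqrt{p_0}\ket{00}\pm\sqrt{p_1}\ket{11}$ has $\bm w=0$ at every entanglement strength. The family $\pm\sqrt{p_0}\ket{10}+\sqrt{p_1}\ket{01}$ has $\bm w=-2(p_0-p_1)\hat{\bm z}$, so its dynamic phase vanishes throughout only for $p_0=p_1$ or $\sin\eta=0$. For explicit values on the QSR, write $c_x=\cos(x/2)$ and $s_x=\sin(x/2)$. Then
\begin{align}
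u_0=c_\eta c_\delta,\qquad \bm u=(-c_\eta s_\delta,\ s_\eta c_\delta,\ -s_\eta s_\delta),\label{square}
\end{align}
and the second family has
\begin{align}
Z={}&\tfrac12(\cos\eta+\cos\delta)\mp\sqrt{p_0p_1}\,\sin\eta\sin\delta\nonumber\\
&-\tfrac i2(p_0-p_1)\sin\eta\sin\delta,\nonumber\\
D={}&-(p_0-p_1)\,\delta\sin\eta .
\end{align}
These differ from Eq.~(14) of Ref.~\cite{HTC} by two factors of $2$ and by the sign of $\mathrm{Im}\,Z$. The conditions for elimination given there are unaffected.

Eliminating the dynamic phase does not, however, force a discrete phase. Send the second family through the rhombus of side $\pi$. Equations (\ref{mirror}) and (\ref{slice}) give $Z=\cos2\beta+i(p_0-p_1)\sin2\beta$ at the collector, with $D=0$. This saturates Eq.~(\ref{ellipse}) for every $\beta$. The square is the special angle at which $Z=-1$ for all $p_0$.

The QSR itself also yields a continuous, purely geometric phase. Inject the product state $\ket{\hat{\bm w}}\otimes(\bm m\cdot\bm\sigma)\ket{\hat{\bm w}}$ with $\hat{\bm w}=(-\sin\eta,0,\cos\eta)$. It satisfies (ii), and $Z=A^2$. At the collector, Eq.~(\ref{A}) gives
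\begin{align}
\gamma=-2\arctan\left(\tan^2\frac\eta2\right),\qquad v=1-\frac12\sin^2\eta .
\end{align}
As $\eta$ runs over $(0,\pi)$, with the input adjusted accordingly, $\gamma$ covers $(-\pi,0)$ at a visibility of at least $\frac12$. Reversing $\hat{\bm w}$ covers $(0,\pi)$.

Switching between $0$ and $\pi$ at $\bm w=0$ does not need maximal entanglement either. For the input $\sqrt{p_0}\ket{00}-i\sqrt{p_1}\ket{11}$, Eqs.~(\ref{Zpair}) and (\ref{square}) give
\begin{align}
Z=1-\tfrac12(1+C)(1-\cos\eta\cos\delta).
\end{align}
The phase is $\pi$ wherever $\cos\eta\cos\delta<-(1-C)/(1+C)$, which can be arranged for any $C>0$. Even the separable equal mixture of $\ket{01}$ and $\ket{10}$ switches, with $Z=\frac12(\cos\eta+\cos\delta)$. A discrete phase is thus no evidence of entanglement, whereas a nonreal amplitude bounds the concurrence from above by Eq.~(\ref{ellipse}). Table~\ref{tab} collects the results.

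\begin{table}[t]
\footnotesize
\centering
\begin{tabular}{|l|c|c|}
\hline
\multicolumn{3}{|c|}{Any local evolution: exact range of $Z$}\\
\hline
System & $G=g_k(q)$ & $G=1$\\
\hline
Even number of spins & $\Omega_2(q)$ & segment $[-1,1]$\\
Three spins & $\Omega_4(q)$ & filled astroid\\
Two $d$-level particles & $\Omega_d(q)$ & filled hypocycloid\\
\hline
\multicolumn{3}{|c|}{Spin pair in a mirror-symmetric Rashba ring}\\
\hline
Input and ring & $D=0$ throughout & Phase $\gamma$\\
\hline
$\bm w=0$, any shape & yes & $0$ or $\pi$\\
$\bm w\ne0$, (ii) and (iii) & yes & $0$ or $\pi$\\
$\bm w\ne0$, (ii) only & yes & other values occur\\
All remaining cases & no & $\Phi-D$\\
\hline
\end{tabular}
\caption{Attainable amplitudes (Results 1 and 2), and the conditions for a purely geometric AC phase (Result 3).}
\label{tab}
\end{table}

\section{Conclusion}
We have shown how entanglement restricts the AC phase away from the ideal limits of a pure state, maximal entanglement and cyclic evolution. An invariant of degree $k$ confines the amplitude to the region $\Omega_k(q)$. Above the visibility $1-2q$, the phase is pinned to $k$ windows of half-width given by Eq.~(\ref{window}). For an even number of spins, for three spins and for two $d$-level particles, with the measures (a) to (c), the region is exact and is filled by purely geometric evolutions. For other invariants the bound remains valid, but we do not claim that it is attained. For a pair in a mirror-symmetric Rashba ring, the input affects the dynamic phase only through the vector $\bm a+M\bm b$. In a ring with any curved section, removing the dynamic phase throughout always leaves a discrete phase. In the polygons of Result 3, including the square, it can leave a continuously tunable one. The rhombus of side $\pi$ delivers any phase other than $0$ and $\pi$ at the highest visibility that the entanglement permits.

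\end{document}
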